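\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{algorithm}{Algorithm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\textsf{OPT}}
\newcommand{\cg}{\textsf{CG}}
\newcommand{\lev}{\operatorname{lev}}

\title{Optimally Robust Gittins for the M/G/1 Queue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Gittins policy minimizes mean response time in the M/G/1 queue when it is given the exact job size distributions. A real scheduler only has estimates. Scully, Grosof, and Mitzenmacher asked whether some policy stays nearly optimal when these estimates are slightly wrong. Moseley, Newman, Pruhs, and Zhou answered this for a fixed set of jobs, and left the queue open.

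We settle the question for the M/G/1 queue, in the error model of Moseley et al., for arbitrary job size distributions with finite mean. If the predicted distributions have multiplicative error $\alpha$ and the load is $\rho$, then the best possible approximation ratio is
\[
1+\Theta\Big(\min\{\alpha-1,1\}\cdot\log\frac1{1-\rho}\Big),
\]
uniformly over all $\alpha>1$ and $0<\rho<1$. There are two parts to this result:
\begin{itemize}
\item No policy is robust at every load. In contrast to the setting without arrivals, any fixed error can cost an unbounded factor in heavy traffic.
\item A randomized index policy, Capped Gittins, matches the lower bound. It needs $\alpha$ and a constant-factor estimate of $\log\frac{e}{1-\rho}$. Without the estimate, its excess ratio grows by only the square of an iterated logarithm.
\end{itemize}
The analysis rests on a general bound that turns approximately optimal stopping of a single job into approximately optimal scheduling of the whole queue.
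\end{abstract}

\section{Introduction}\label{sec:intro}

A scheduler that does not know the sizes of its jobs can still do well if it knows how they are distributed. In the M/G/1 queue, the Gittins policy makes the best possible use of this knowledge \cite{GGW,SH21}. But distributions come from measurements and models, and are never exactly right. Scully, Grosof, and Mitzenmacher \cite{SGM} raised the problem of designing a policy for this queue that tolerates such errors. Moseley, Newman, Pruhs, and Zhou \cite{MNPZ} solved a variant in which all jobs are present at time $0$, and listed the case of arrivals as an open problem. We solve the problem with arrivals, which is the following.

\begin{quote}
{\bf Scheduling Problem Definition:}
Jobs arrive at a unit-speed server according to a Poisson process of rate $\lambda$. Each job independently draws a \emph{type} $(F,G)$ from a fixed distribution. Here $F$ and $G$ are the tails of two distributions on $(0,\infty)$, the \emph{true} and the \emph{predicted} one. The job's size $S$ satisfies $\pr(S>x\mid F,G)=F(x)$, and is revealed only when the job completes. The \emph{load} is $\rho=\lambda\E[S]<1$.

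Preemption is free, and a job's \emph{age} is the service it has received. An \emph{informed} policy sees each job's type and age. A \emph{prediction-based} policy sees only $G$ and the age. The objective is the mean response time $\E[T]$, where a job's response time runs from its arrival to its completion.
\end{quote}

With a single type, this is the classical queue with a misspecified size distribution. With many types, each job has its own true and predicted distributions, as in \cite{MNPZ}. We assume nothing about the distributions beyond $\rho<1$. We write $\opt$ for the least mean response time of an informed policy, which is that of the Gittins policy for the true distributions. Errors are measured as in \cite{MNPZ}.

\begin{definition}\label{def:close}
Let $\alpha\ge1$. Tails $F$ and $G$ are \emph{$\alpha$-close} if
\[
G(\alpha x)/\alpha\le F(x)\le\alpha\,G(x/\alpha)\qquad\text{for all }x\ge0.
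\]
An instance is $\alpha$-close if the two tails of every type are.
\end{definition}

So both the probabilities (vertical error) and the sizes (horizontal error) may be off by a factor of $\alpha$. Without arrivals, and for finitely supported distributions, the Robust Gittins policy of \cite{MNPZ} is within a factor $\alpha^6$ of optimal, however many jobs there are. One might expect a guarantee for the queue that holds however high the load is. Our first result is that none exists.

\begin{theorem}\label{thm:lower}
For all $\alpha>1$ and $\rho\in(0,1)$, there is an $\alpha$-close instance with load $\rho$ on which every prediction-based policy has
\[
\E[T]\ge\Big(1+\frac{\min\{\alpha-1,1\}}{64}\,\ln\frac1{1-\rho}\Big)\cdot\opt .
\]
The instance has two types, and both have the same exponential prediction.
\end{theorem}

This bound applies even to policies that learn from past jobs. With only one type, a policy could try to learn the true distribution. But the same obstruction holds for policies that just give each job a priority based on its prediction, its age, and a private random seed. We call these \emph{level policies} (Definition~\ref{def:level}).

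\begin{theorem}\label{thm:single}
Let $\alpha>1$ and $\rho\in(0,1)$. For every prediction-based level policy, which may depend on $\alpha$ and $\rho$, there is an $\alpha$-close instance with one type and load $\rho$ on which
\[
\E[T]\ge\frac{\min\{\alpha-1,1\}}{8000}\,\ln\frac1{1-\rho}\cdot\opt .
\]
\end{theorem}

The reason for the logarithm is as follows. With exponential sizes of mean $1$, the jobs that survive to age about $\ln\frac1{1-\rho}$ carry enough load to hold most of the queue's backlog. At that age, a horizontal error can open a gap of length about $(\alpha-1)\ln\frac1{1-\rho}$ in which no job completes. An informed policy stores the backlog in jobs at the start of the gap, and so needs fewer jobs to hold it.

Our main result is a matching upper bound. The policy, Capped Gittins (\cg), first overestimates the predicted sizes slightly, as Robust Gittins does, and computes Gittins indices from the result. It then caps the index of a job of age $a$ at a \emph{random} multiple of $1/((\alpha-1)a)$. The cap keeps the policy from trusting the prediction on scales finer than the error. The randomness prevents the true distribution from placing many completions just after the age at which the cap forces a preemption.

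\begin{theorem}\label{thm:upper}
There is a universal constant $c_0$ such that, for all $\alpha>1$ and every $\alpha$-close instance, \cg{} has
\[
\E[T]\le\big(1+c_0\cdot\min\{\alpha-1,1\}\cdot\rho\Lambda\big)\cdot\opt .
\]
Here, with $L=\ln\frac e{1-\rho}$:
\begin{enumerate}
\item[(a)] $\Lambda=\hat L$, if \cg{} is given a number $\hat L\ge L$;
\item[(b)] $\Lambda=(e+L)\ln^2(e+L)$, if \cg{} is given no information about the load.
\end{enumerate}
\end{theorem}

Since $\rho L\le2\ln\frac1{1-\rho}$, part (a) matches Theorem~\ref{thm:lower} whenever $\hat L=O(L)$.

\begin{corollary}\label{cor:price}
For all $\alpha>1$ and $\rho\in(0,1)$, the best ratio $\E[T]/\opt$ that a prediction-based policy can guarantee over $\alpha$-close instances of load $\rho$ is $1+\Theta\big(\min\{\alpha-1,1\}\ln\frac1{1-\rho}\big)$, with universal constants.
\end{corollary}

The lower bounds use predictions whose tails decay rapidly. For predictions such as point masses or Pareto distributions, the same policy has a guarantee that does not depend on the load.

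\begin{theorem}\label{thm:free}
Suppose that every predicted tail satisfies $G(x/4)\le Q\cdot G(x)$ whenever $G(x)>0$, and that $0<(\alpha-1)Q\le1/50$. Then on every $\alpha$-close instance, at every load, \cg{} has $\E[T]\le(1+O((\alpha-1)Q))\cdot\opt$.
\end{theorem}

The analysis in \cite{MNPZ} compares the true instance with the predicted one. That is not available here, because stretching all sizes by $\alpha$ can make the queue unstable. We work entirely in the true queue. For each $z>0$, consider running one job at cost $z$ per unit time, with the option of giving up at cost $1$. These stopping problems give a lower bound $B\le\opt$. Our key lemma (Lemma~\ref{lem:key}) shows that a policy which solves them approximately has mean response time close to $B$. The loss is \emph{linear} in the error of the stopping rules, when this error is measured against the server's spare capacity. What remains is a calculation about a single job.

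\subsection{Related Work}

\paragraph{Inexact Distributions:}
The closest work is \cite{MNPZ}. We take from it the error measure and the idea of overestimating sizes. In the M/G/1 queue, a policy whose index is everywhere within a constant factor of the true Gittins index is within a constant factor of optimal \cite{SvK,Thesis}. This does not apply here, as the indices of $\alpha$-close distributions can differ by an unbounded factor. Ramakrishna, Harlev, and Scully \cite{RHS} prove high-probability bounds for the Gittins policy of an empirical distribution. Their approach compares tails multiplicatively at equal ages, which corresponds to vertical error. Gast, Gaujal, and Obrecht \cite{GGO} shift samples to the right, onto a grid. They prove asymptotic optimality for Lipschitz densities that are bounded below on a bounded support. We are not aware of an earlier bound for the queue that covers horizontal errors for general distributions.

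\paragraph{Inexact Sizes and Ages:}
Wierman and Nuyens \cite{WN}, Mitzenmacher \cite{Mitz}, and Scully, Grosof, and Mitzenmacher \cite{SGM} study queues in which each job comes with an estimate of its size. The last of these gives a policy whose ratio to Shortest Remaining Processing Time (SRPT) tends to $1$ with the error, uniformly in the load and without knowledge of the error. This is the case of our model in which $F$ and $G$ are point masses. Theorem~\ref{thm:lower} shows that uniformity in the load does not extend to distributions, and Theorem~\ref{thm:free} gives a class to which it does extend. Scully and Harchol-Balter \cite{Bubbles} treat errors in the observed ages.

\paragraph{Scheduling without Predictions:}
Exponentially distributed preemption thresholds come from the Randomized Multilevel Feedback algorithm of Kalyanasundaram and Pruhs \cite{KP}; see also \cite{BL}. The noise in our cap is a version of that idea. Bansal, Kamphorst, and Zwart \cite{BKZ} showed that their version of this algorithm is within $O(\log\frac1{1-\rho})$ of SRPT in heavy traffic, under a moment condition. Bansal \cite{Bansal} showed that SRPT gains such a factor in the M/M/1 queue. These results correspond to the large-$\alpha$ end of Corollary~\ref{cor:price}.

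\paragraph{Tools:}
The lemmas of Section~\ref{sec:prelim} are forms of known results. They come from the work integral identity and work decomposition of Scully, Grosof, and Harchol-Balter \cite{WINE}, and from the SOAP analysis of Scully, Harchol-Balter, and Scheller-Wolf \cite{SOAP}. We include proofs, since we impose no regularity on the distributions.

\section{Properties of the Error Measure}\label{sec:error}

A \emph{tail} is a nonincreasing, right-continuous function $F$ on $[0,\infty]$ with $F(0)=1$ and $F(\infty)=\lim_{x\to\infty}F(x)=0$. We write $\Phi_F(a)=\int_a^\infty F$, so that $\Phi_F(0)$ is the mean. Throughout,
\[
s=1-\rho,\qquad \ell=\ln(1/s),\qquad L=1+\ell .
\]

If two random variables can be coupled so that their ratio lies in $[1/\alpha,\alpha]$, then their tails are $\alpha$-close. Our lower bounds use only errors of this kind. For the upper bound, we replace the prediction by a step function that lies above every true tail consistent with it. Let $\lfloor x\rfloor_\alpha$ be the largest integer power of $\alpha$ that is at most $x$, with $\lfloor0\rfloor_\alpha=0$.

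\begin{definition}
For $\alpha>1$, the \emph{envelope} of $G$ is the tail $H(x)=\min\{1,\ \alpha\,G(\lfloor x\rfloor_\alpha/\alpha)\}$.
\end{definition}

The envelope equals $1$ near $0$, and is constant between consecutive powers of $\alpha$.

\begin{lemma}[Envelope]\label{lem:env}
Let $F$ and $G$ be $\alpha$-close, and let $\beta=\alpha^3$. Then $F(x)\le H(x)$ and $H(\beta x)\le\beta F(x)$ for all $x$. Consequently, $\int_{\beta a}^{\beta b}H\le\beta^2\int_a^bF$ for $0\le a\le b\le\infty$.
\end{lemma}
\begin{proof}
The first inequality follows from $F(x)\le\alpha G(x/\alpha)$ and $\lfloor x\rfloor_\alpha\le x$. Since $\lfloor\beta x\rfloor_\alpha\ge\alpha^2x$, we have $H(\beta x)\le\alpha G(\alpha x)\le\alpha^2F(x)$. The last statement is a change of variables.
\end{proof}

\section{Gittins Preliminaries}\label{sec:prelim}

We consider only non-idling policies, since a policy that idles can be simulated by one that uses the idle time to work ahead. All such policies have the same busy periods, and a busy period contains $\bar N=1/s$ jobs on average. The mean response time of a policy is the limit inferior, as $i\to\infty$, of the expected total response time in the first $i$ busy periods divided by $i\bar N$. For a policy that treats all busy periods alike, this is the usual stationary mean.

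\subsection{The Single-Job Stopping Problem}

Let $F$ be a tail with finite mean. The \emph{Gittins index} at age $a$ is
\[
\nu_F(a)=\sup_{b>a}\frac{F(a)-F(b)}{\int_a^bF},
\]
with $\nu_F(a)=0$ if $F(a)=0$. For $z>0$, define
\[
D_F(z,a)=\min_{b\in[a,\infty]}\Big\{z\int_a^bF+F(b)\Big\}.
\]
The minimum is attained, because the expression is lower semicontinuous in $b$. Let $\tau_F(z,a)$ be the smallest minimizer, and let $K_F(z,a)=\int_a^{\tau_F(z,a)}F$.

\begin{lemma}\label{lem:stop}
\begin{enumerate}
\item[(a)] $\tau_F(z,a)$ is the first age $b\ge a$ with $\nu_F(b)\le z$, or $\infty$ if there is none.
\item[(b)] $F(a+1/z)\le D_F(z,a)\le F(a)$.
\item[(c)] $K_F(z,a)$ is nonincreasing in $z$, and $D_F(z,a)=\int_0^zK_F(y,a)\,dy$. In particular, $\int_0^\infty K_F(y,a)\,dy=F(a)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\nu_F(b)\le z$ exactly when $b$ minimizes $x\mapsto z\int_0^xF+F(x)$ over $[b,\infty]$. The smallest minimizer over $[a,\infty]$ has this property, and no earlier age $b\ge a$ does. This is (a).

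For (b), take $b=a$ for the upper bound. For the lower bound, if $b\le a+1/z$ then $F(b)\ge F(a+1/z)$, and otherwise $z\int_a^bF\ge F(a+1/z)$.

For (c), $D_F(\cdot,a)$ is a minimum of affine functions, so it is concave, and $K_F(z,a)$ is a supergradient at $z$. It tends to $0$ as $z\to0$, by taking $b=\infty$. It tends to $F(a)$ as $z\to\infty$, by (b).
\end{proof}

We now average over the type of a job. Define
\begin{align*}
C_F(z)&=\E\int_0^\infty D_F(z,a)\,da, & m_F(z)&=\E\int_0^\infty K_F(z,a)\,da,\\
n_F(z)&=\E\int_0^\infty F(\tau_F(z,a))\,da, & u_F(z)&=1-\lambda\,\E K_F(z,0).
\end{align*}
We define $C_H,m_H,n_H$ in the same way when each job has some other tail $H$ attached to it. By Lemma~\ref{lem:stop}, $m_F$ is nonincreasing, $u_F$ is nondecreasing with values in $[s,1]$, and
\begin{equation}\label{eq:C}
C_F(z)=z\,m_F(z)+n_F(z)=\int_0^zm_F(y)\,dy,\qquad C_F(\infty)=\E[S].
\end{equation}
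We will also need the stopping problem with the cost of giving up raised to $\kappa\ge1$. Again by Lemma~\ref{lem:stop},
\begin{equation}\label{eq:Gamma}
\Gamma_\kappa(z):=z-\lambda\,\E\min_b\Big\{z\int_0^bF+\kappa F(b)\Big\}=\int_0^zu_F(y/\kappa)\,dy .
\end{equation}

\subsection{Level Policies and the Optimal Cost}

\begin{definition}\label{def:level}
A \emph{level policy} gives each job a function $\lev(a)$ of its age, determined by its type and an independent random seed. The function is integer-valued, except that it may be $-\infty$ at age $0$ and $+\infty$ at ages that the job cannot reach. It changes finitely often on each compact subinterval of $(0,\infty)$, and satisfies $\lev(a)\ge\limsup_{x\downarrow a}\lev(x)$. The server runs the job of lowest level, breaking ties in favor of the earlier arrival. The policy is prediction-based if $\lev$ depends only on $G$ and the seed.
\end{definition}

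Suppose that each job has a set $Y$ of ages, determined by its type and seed, such that every $a\in Y$ starts an interval $[a,a')\subseteq Y$. Let $\tau_Y(a)$ be the first age $b\ge a$ outside $Y$. The \emph{$Y$-work} of a job of size $S$ and age $a$ is $\min\{\tau_Y(a),S\}-a$. Let $W(t)$ be the total $Y$-work in the system, and put
\[
m_Y=\E\int_0^\infty\!\!\int_a^{\tau_Y(a)}F(x)\,dx\,da,\qquad u_Y=1-\lambda\,\E\int_0^{\tau_Y(0)}F .
\]

\begin{lemma}\label{lem:work}
Under any policy, the expected integral of $W$ over a busy period is at least $\bar Nm_Y/u_Y$. Equality holds for a level policy if $Y=\{a:\lev(a)\le k\}$.
\end{lemma}
\begin{proof}
Call a maximal interval of $Y\cap[0,S)$ a \emph{segment} of the job. A segment is \emph{initial} if it contains $0$, and \emph{active} while the job is present with its age in the segment. While segment $i$ is active, let $y_i(t)$ be its remaining length and $r_i(t)$ its service rate; otherwise both are $0$. Then $W=\sum_iy_i$ and $\sum_ir_i\le1$. So over a busy period,
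\[
\int W\ge\sum_i\int y_ir_i+\sum_{i<j}\int(y_ir_j+y_jr_i).
\]
The first sum has expectation $\bar Nm_Y$, by Wald's identity.

While two segments are both active, $y_ir_j+y_jr_i=-(y_iy_j)'$. So a pair contributes the product of its remaining lengths at the moment when both first become active. Keep only the pairs formed by the arrival of an initial segment. A job arriving at time $t$ then contributes $W(t-)\min\{\tau_Y(0),S\}$. Arrivals are Poisson and independent of the past, so these contributions have expected total $(1-u_Y)I$, where $I=\E\int W$. Hence $I\ge\bar Nm_Y+(1-u_Y)I$, which gives the inequality.

For a level policy and $Y=\{\lev\le k\}$, we have $\sum_ir_i=1$ whenever $W>0$. Also, a non-initial segment becomes active only when no other segment is active. So nothing was discarded above. We may assume that $m_Y<\infty$. If arrivals are switched off after the $n$th job, then the corresponding expectation $I_n$ is finite and satisfies $I_n\le\bar Nm_Y+(1-u_Y)I_n$. Fatou's lemma gives $I\le\bar Nm_Y/u_Y$.
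\end{proof}

\begin{lemma}\label{lem:opt}
$\opt\ge B:=\displaystyle\int_0^\infty\frac{m_F(z)}{u_F(z)}\,dz$.
\end{lemma}
\begin{proof}
Let $W_z$ be the $Y$-work for $Y=\{a:\nu_F(a)>z\}$. By Lemma~\ref{lem:stop}(a), $m_Y=m_F(z)$ and $u_Y=u_F(z)$. Given all that an informed policy knows at time $t$, a job of age $a$ has expected $Y$-work $K_F(z,a)/F(a)$. By Lemma~\ref{lem:stop}(c), this integrates over $z$ to $1$. So $\int_0^\infty W_z(t)\,dz$ has conditional expectation equal to the number of jobs present. The integral of that number over a busy period is the total response time of the busy period. By Lemma~\ref{lem:work}, its expectation is at least $\bar NB$. This holds for each busy period, conditionally on the earlier ones.
\end{proof}

For a level policy, write $\tau_k(a)$, $m_k$, $u_k$ for $\tau_Y(a)$, $m_Y$, $u_Y$ with $Y=\{\lev\le k\}$. Put
\[
\tau_k=\tau_k(0),\qquad\mu_k=\E F(\tau_k),\qquad n_k=\E\int_0^\infty F(\tau_k(a))\,da .
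\]
Note that $u_k=s+\lambda\E\Phi_F(\tau_k)$. This is the capacity left over by the work that new jobs bring before they first pass level $k$. It decreases from $1$ to $s$ as $k$ goes from $-\infty$ to $\infty$.

\begin{lemma}[cf.\ Theorem 5.5 of \cite{SOAP}]\label{lem:soap}
A level policy has
\[
\E[T]=\E[S]+\sum_{k\in\mathbb Z}(\mu_{k-1}-\mu_k)\frac{\lambda m_k}{u_ku_{k-1}}+\sum_{k\in\mathbb Z}n_k\Big(\frac1{u_k}-\frac1{u_{k-1}}\Big).
\]
\end{lemma}
\begin{proof}
Tag a job, and fix its size $S$ and its level function. Let $j(a)$ be its largest level on $[a,S)$, and let $j=j(0)$. Poisson arrivals see time averages, so by Lemma~\ref{lem:work} the tagged job finds $\lambda m_j/u_j$ units of $\{\lev\le j\}$-work on average. Before it departs, the server does exactly the following:
\begin{itemize}
\item the work just mentioned, and the $S$ units of the tagged job;
\item for each job that arrives while the tagged job has age $a$, its work until it completes or first has level at least $j(a)$.
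\end{itemize}
The departure time is unchanged if the tagged job's level is replaced by $j(a)$; this is the Pessimism Principle of \cite{SOAP}. After the replacement, the response time is a sum of busy periods. One is started by the work found on arrival, and one by each interval of ages on which $j(a)$ is constant. A busy period started by $x$ units of work, in which new jobs are served until they first pass level $k-1$, has mean $x/u_{k-1}$. So the conditional mean response time is
\[
\frac{\lambda m_j}{u_ju_{j-1}}+\int_0^S\frac{da}{u_{j(a)-1}} .
\]
Now average over the tagged job. We have $\pr(j>k)=\mu_k$, the set $\{a<S:j(a)>k\}$ has expected length $n_k$, and $1/u_{i-1}=1+\sum_{k<i}(1/u_k-1/u_{k-1})$ for every $i$.
\end{proof}

\section{No Policy is Robust at Every Load}\label{sec:lower}

This section proves Theorems~\ref{thm:lower} and~\ref{thm:single}. Closeness is monotone in $\alpha$, so we may assume that $\alpha\le2$. The prediction is always $G(x)=e^{-x}$.

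In both proofs we bound $\opt$ using a policy with two levels. Jobs start at level $0$, and jobs of a designated type move permanently to level $1$ at age $b$. Let $p$ be the probability that a job reaches level $1$, and let $\Delta$ be its mean remaining size at that moment. Then $u_0=s+\lambda p\Delta$, and Lemma~\ref{lem:soap} gives
\begin{equation}\label{eq:two}
\opt\le\E[S]+\frac{(1-p)\lambda m_0}{u_0}+\frac{p\lambda m_1}{s\,u_0}+p(b+\Delta)\frac{1-u_0}{u_0},
\end{equation}
where $m_0\le m_1=\E[S^2]/2$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $t=(2+\ell)/\alpha\ge1$ and $g=(\alpha-1)t$. Choose $b$ so that $(t,b]$ and $(b,t+g]$ have equal probability under $G$. By convexity of $e^{-x}$, we have $d:=t+g-b\ge g/2$.

There are two equally likely types. To generate a size, draw an exponential variable of mean $1$, and keep it unless it lies in $(t,t+g]$. In that case, redraw it conditioned on $(t,b]$ for the first type, and on $(b,t+g]$ for the second. This changes it by a factor of at most $\alpha$, so the instance is $\alpha$-close. Take $\lambda=\rho$.

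The mixture of the two types is exactly exponential, and a prediction-based policy does not see types. So under any such policy the number of jobs evolves as in an M/M/1 queue, and $\E[T]=1/s$.

Now apply \eqref{eq:two} with the first type designated. A job of this type that survives to age $b$ has remaining size $d$ plus an exponential of mean $1$. Thus
\[
p=\frac{e^{-(t+g)}}2=\frac s{2e^2},\qquad\Delta=1+d,\qquad m_1=1,\qquad m_0=1-p\Big(b\Delta+\frac{\Delta^2+1}2\Big).
\]
Also $1-u_0=\rho(1-p\Delta)$ and $u_0/s=1-p\Delta+p\Delta/s$. Write $T_2$ for the right side of \eqref{eq:two}. Then
\begin{align*}
\frac{u_0}\rho\Big(\frac1s-T_2\Big)&=\frac{u_0}s-(1-p)m_0-\frac ps-p(b+\Delta)(1-p\Delta)\\
&=p\Big[d\Big(\frac1s-1\Big)+bd+\frac{d^2}2+\frac{p(\Delta^2-1)}2\Big]\ \ge\ \frac{pd}s,
\end{align*}
where we used $b\ge1$. Hence $\opt\le(u_0-\rho pd)/(su_0)$, and
\[
\frac{1/s}{\opt}\ge1+\frac{\rho pd}{s+\rho p}=1+\frac{\rho d}{2e^2+\rho}\ge1+\frac{\rho d}{16}.
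\]
Finally, $d\ge(\alpha-1)(2+\ell)/4$ and $\rho(2+\ell)\ge\ell$.
\end{proof}

For one type, we offer the policy two possible locations for the gap, and show that it cannot exploit both.

\begin{proof}[Proof of Theorem~\ref{thm:single}]
We may assume that $\ell\ge4$, since otherwise the claimed factor is below $1$. Let $t_1=\ell/4$, $t_2=\ell/2$, and $g=(\alpha-1)\ell/4$. The intervals $I_i=[t_i,t_i+g)$ are disjoint. Let $F_i(x)=e^{-(t_i+g)}$ on $I_i$, and $F_i(x)=e^{-x}$ elsewhere. This moves the mass of $(t_i,t_i+g]$ to $t_i$, so $F_i$ is $\alpha$-close to $G$. Its mean lies in $[1-1/e,1]$, so the arrival rate $\lambda_i$ that gives load $\rho$ lies in $[\rho,1.6\rho]$. Write $\Phi_i=\Phi_{F_i}$.

Apply \eqref{eq:two} to instance $i$ with $b=t_i$. Here $p=e^{-(t_i+g)}\ge s$, $\Delta=1+g$, $m_1\le1$, and $u_0\ge\lambda_ip\Delta$. Using also $b+\Delta\le1+\ell\le1/s$ and $\lambda_i\ge1/2$, we get
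\begin{equation}\label{eq:optsingle}
\opt\le1+\frac1{p\Delta}+\frac1{s\Delta}+\frac{b+\Delta}{\lambda_i\Delta}\le\frac5{s\Delta}.
\end{equation}

Now consider the given policy. The random ages $\tau_k$ have the same law in both instances. Let $x_i(k)=\lambda_i\E\Phi_i(\tau_k)$, so that $u_k=s+x_i(k)$ in instance $i$. Let $k_i$ be the least $k$ with $x_i(k)\le s$. It exists because $x_i$ decreases from $\rho>s$ to $0$. We claim that, for at least one $i$,
\begin{equation}\label{eq:bad}
\E\Phi_i(\tau_{k_i-1})\le12\,\E F_i(\tau_{k_i-1}).
\end{equation}

Let $J_i$ be the set of $a\in I_i$ with $y:=t_i+g-a\ge5$. Outside $J_i$ we have $\Phi_i\le6F_i$. For $a\in J_i$ and $j\ne i$, we have $\Phi_i(a)=(1+y)e^{-a-y}$ and $\Phi_j(a)\ge(1-1/e)e^{-a}$, so $\Phi_j(a)\ge15\Phi_i(a)$. If \eqref{eq:bad} fails for $i$, then at least half of its left side comes from $J_i$. Therefore
\[
x_j(k_i-1)\ge\frac{7.5}{1.6}\,x_i(k_i-1)\ge4x_i(k_i-1)>s,
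\]
and so $k_j\ge k_i$. If it fails for both values of $i$, then $k_1=k_2=k$, and each of the positive numbers $x_1(k-1)$ and $x_2(k-1)$ is at least four times the other. This contradiction proves the claim.

Take an instance satisfying \eqref{eq:bad}, and put $k=k_i$ and $x=x_i(k-1)>s$. Then $\lambda_i\mu_{k-1}\ge x/12$, $u_{k-1}\le2x$, and $u_k\le2s$. The length $V=\min\{\tau_k,S\}$ has mean $(1-u_k)/\lambda_i\ge1/2$, so $m_k\ge\E[V^2]/2\ge1/8$. The quantity $m_k/(u_ku_{k-1})$ is nondecreasing in $k$, so Lemma~\ref{lem:soap} gives
\[
\E[T]\ge\frac{\lambda_i\mu_{k-1}m_k}{u_ku_{k-1}}\ge\frac1{384s}.
\]
By \eqref{eq:optsingle}, the ratio is at least $\Delta/1920\ge(\alpha-1)\ell/7680$.
\end{proof}

\section{Capped Gittins is Optimally Robust}\label{sec:upper}

We define the policy in subsection~\ref{sub:def}. Subsection~\ref{sub:analysis} derives Theorems~\ref{thm:upper} and~\ref{thm:free} from the key lemma, which is proved in subsection~\ref{sub:key}.

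\subsection{Definition of the Capped Gittins Algorithm}\label{sub:def}

\begin{algorithm}[Capped Gittins (\cg)]\label{alg}
The parameters are $\alpha>1$ and, optionally, a number $\hat L$. Let $\varphi(x)=\max\{0,1-x/\hat L\}$ if $\hat L$ is given, and $\varphi(x)=1/\ln(e+x)$ otherwise. Each arriving job draws an exponential variable $X$ of mean $1$, and sets $Z=(1+\varphi(X))/2\in[1/2,1]$.
\begin{itemize}
\item If $\alpha\le1.02$, let $\beta=\alpha^3$, $\eps=\beta-1$, $\delta=2\eps$, and $\gamma=\beta$. Let $H$ be the envelope of the job's prediction. The job's index at age $a$ is
\[
\min\Big\{\nu_H(a),\ \frac Z{\delta a}\Big\}.
\]
\item If $\alpha>1.02$, let $\delta=1$ and $\gamma=2$. The job's index at age $a$ is $Z/a$.
\end{itemize}
The level of a job is the least integer $k$ such that its index exceeds $z_k:=\gamma^{-k}$. Run the job of lowest level, breaking ties in favor of the earlier arrival.
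\end{algorithm}

This is a prediction-based level policy. Indeed, on each interval where $H$ is constant and positive, $\nu_H$ is positive and nondecreasing, while the cap is decreasing. So levels change finitely often on compact subintervals of $(0,\infty)$. Ages with $H(a)=0$ are never reached. The condition on right limits follows from Lemma~\ref{lem:stop}(a).

At $z=z_k$, the cap takes effect at the random age
\[
A=\frac Z{\delta z}.
\]
For $\alpha\le1.02$ we have $\eps\le1/16$, and
\begin{equation}\label{eq:exit}
\tau_k(a)=\min\big\{\tau_H(z,a),\ \max\{a,A\}\big\},\qquad\frac1{4\eps}\le zA\le\frac1{2\eps}.
\end{equation}

\subsection{Analysis: Proof of Theorems~\ref{thm:upper} and~\ref{thm:free}}\label{sub:analysis}

The key lemma applies to any level policy, and does not mention predictions. Condition (C1) compares the policy with the optimal stopping rules for a reference tail $H$. Conditions (C2) and (C3) say that the first exit age $\tau_k$ is a good stopping rule for the true tail. The additive error allowed in (C3) is proportional to the spare capacity $u_k$.

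\begin{lemma}[Key lemma]\label{lem:key}
Consider a level policy, a tail $H$ attached to each type, and numbers $\gamma\in(1,2]$, $\theta\ge1$, $\kappa\in[1,2]$, and $\xi,\eta\ge0$. Let $z_k=\gamma^{-k}$. Suppose that $C_H\le\theta C_F$ everywhere, and that for all $k$,
\begin{enumerate}
\item[(C1)] $m_k\le m_H(z_k)$ and $n_k\le n_H(z_k)+\xi C_H(z_k)$;
\item[(C2)] $z_ku_k\ge\Gamma_2(z_k)$;
\item[(C3)] $z_ku_k-\lambda\mu_k\ge\Gamma_\kappa(z_k)-\eta\rho z_ku_k$.
\end{enumerate}
Then
\[
\E[T]\le\Big(1+\rho(\theta\gamma\kappa-1)+8\rho\theta\gamma^2(2\eta+\xi+\gamma-1)\Big)B .
\]
\end{lemma}

We verify these conditions for \cg{} using three lemmas about a single job. The first says that jobs stopped by the cap have substantial remaining work on average, whatever the true distribution is. It is the only place where the distribution of the noise matters.

\begin{lemma}\label{lem:noise}
For every tail $F$ and every $z>0$, with expectations over the seed only,
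\[
\E F(A)\le2\delta\Lambda z\big(\E\Phi_F(A)+s\,\Phi_F(0)\big).
\]
\end{lemma}
\begin{proof}
For both choices of $\varphi$, we have $\varphi'\le-1/\Lambda$ on $(0,L)$, and $\Lambda\ge L\ge1$. Write $A=a(X)$. The function $a$ is nonincreasing, and $|a'|\ge1/(2\delta\Lambda z)$ on $(0,L)$. Integration by parts gives
\[
\E\Phi_F(A)=\Phi_F(a(0))+\int_0^\infty e^{-x}F(a(x))\,|a'(x)|\,dx\ge\frac{\E[F(A)\one_{X<L}]}{2\delta\Lambda z}.
\]
On the other hand, $\pr(X\ge L)\le s$, and always $F(A)\le\Phi_F(0)/A\le2\delta z\,\Phi_F(0)$.
\end{proof}

In the next two lemmas, $\alpha\le1.02$ and $z=z_k$.

\begin{lemma}\label{lem:ref}
We have $C_H\le\beta^3C_F$, and (C1) holds with $\xi=32\eps$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:env}, stopping at $\beta b$ in place of $b$ shows that $D_H(z,\beta a)\le\beta^2D_F(z,a)$. Integrating over $a$ gives $C_H\le\beta^3C_F$. The bound on $m_k$ follows from $F\le H$ and $\tau_k(a)\le\tau_H(z,a)$.

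For $n_k$, fix the type and the seed. Since $F\le H$, it suffices to show that
\begin{equation}\label{eq:extra}
\int_0^\infty\big[H(\tau_k(a))-H(\tau_H(z,a))\big]\,da\le32\eps\int_0^\infty D_H(z,a)\,da .
\end{equation}
Let $Y=\{a\ge A/2:\nu_H(a)>z\}$ and $J=\int_YH$. A maximal interval of $Y$ with endpoints $a<b$ satisfies $z\int_a^bH\le H(a)-H(b)$, by Lemma~\ref{lem:stop}(a,b) and right-continuity. Summing over these disjoint intervals gives $J\le H(A/2)/z$.

By \eqref{eq:exit}, the integrand on the left of \eqref{eq:extra} vanishes unless $\tau_H(z,a)>\max\{a,A\}$, and then it is at most $H(\max\{a,A\})$. So the ages $a\ge A/2$ contribute at most $J$. The ages $a<A/2$ contribute only if $[A/2,A]\subseteq Y$, and then they contribute at most $(A/2)H(A)\le J$. The left side of \eqref{eq:extra} is thus at most $2H(A/2)/z$.

By Lemma~\ref{lem:stop}(b), $\int_0^\infty D_H(z,a)\,da\ge(A/2-1/z)H(A/2)$. Finally, $zA/2-1\ge1/(8\eps)-1\ge1/(16\eps)$.
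\end{proof}

\begin{lemma}\label{lem:first}
Fix the type and the seed. Let $\sigma=\tau_H(z,0)$, $\tau=\tau_k=\min\{\sigma,A\}$, and $\kappa=\beta+\min\{2\eps L,1/2\}$. For every $b\in[0,\infty]$,
\begin{align}
z\int_0^\tau F&\le z\int_0^bF+2F(b),\label{eq:first1}\\
z\int_0^\tau F+F(\tau)&\le z\int_0^bF+\kappa F(b)+\one_{A<\sigma}F(A)+7\eps Lz\big(\Phi_F(\tau)+s\,\Phi_F(0)\big).\label{eq:first2}
\end{align}
\end{lemma}
\begin{proof}
By the definition of $\sigma$,
\begin{equation}\label{eq:sigma}
z\int_0^\sigma H+H(\sigma)\le z\int_0^xH+H(x)\qquad\text{for all }x\in[0,\infty].
\end{equation}
We first show that large ages before $\sigma$ are negligible. This is the source of the logarithm.

\begin{claim}\label{cl:decay}
Every finite $x\le\sigma$ satisfies $zx\le2L$ or $xH(x)\le2\beta^2s\,\Phi_F(0)$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:decay}]
Let $\Psi(a)=\int_a^\sigma H$. By \eqref{eq:sigma}, $z\Psi(a)\le H(a)=-\Psi'(a)$ for almost every $a\le\sigma$. Hence $\Psi(a)\le e^{-za}\Phi_H(0)\le e^{-za}\beta^2\Phi_F(0)$. Now use $xH(x)\le2\Psi(x/2)$ and $e^{-L}\le s$.
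\end{proof}

\emph{Case 1: $b<\tau$.} We claim that
\begin{equation}\label{eq:case1}
z\int_b^\tau F+F(\sigma)\le(\beta+\eps zb)F(b).
\end{equation}
The part of the first term over $[b,\min\{\beta b,\tau\}]$ is at most $\eps zbF(b)$. If $\beta b>\tau$, what remains is $F(\sigma)\le F(b)$. Otherwise, by \eqref{eq:sigma} and Lemma~\ref{lem:env}, what remains is at most
\[
z\int_{\beta b}^\sigma H+H(\sigma)\le H(\beta b)\le\beta F(b).
\]
This proves \eqref{eq:case1}. Since $b<A$, we have $\eps zb\le1/2$, and \eqref{eq:first1} follows. Claim~\ref{cl:decay} and $F\le H$ also give
\[
\eps zbF(b)\le\min\{2\eps L,1/2\}F(b)+2\beta^2\eps zs\,\Phi_F(0).
\]
Together with $F(\tau)\le F(\sigma)+\one_{A<\sigma}F(A)$, this gives \eqref{eq:first2}.

\emph{Case 2: $b\ge\tau$.} Here \eqref{eq:first1} is immediate, and so is \eqref{eq:first2} if $A<\sigma$. So let $\tau=\sigma\le A$. By \eqref{eq:sigma} with $x=\beta b$, and Lemma~\ref{lem:env},
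\begin{equation}\label{eq:case2}
H(\sigma)\le z\int_\sigma^{\beta b}H+H(\beta b)\le\eps z\sigma H(\sigma)+\beta^2z\int_\sigma^bF+\beta F(b).
\end{equation}
This holds for every $b\ge\sigma$. Taking $b=\infty$ and using $\eps z\sigma\le1/2$, we get $H(\sigma)\le2\beta^2z\,\Phi_F(\sigma)$. Then Claim~\ref{cl:decay} yields
\[
\eps z\sigma H(\sigma)\le4\beta^2\eps Lz\,\Phi_F(\sigma)+2\beta^2\eps zs\,\Phi_F(0).
\]
Substituting into \eqref{eq:case2} and using $F\le H$,
\[
F(\sigma)\le z\int_\sigma^bF+\beta F(b)+(\beta^2-1+4\beta^2\eps L)\,z\,\Phi_F(\sigma)+2\beta^2\eps zs\,\Phi_F(0).
\]
Both $\beta^2-1+4\beta^2\eps L$ and $2\beta^2\eps$ are at most $7\eps L$, because $\eps\le1/16$ and $L\ge1$. This gives \eqref{eq:first2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Since $s\le u_k\le1$, we have $\lambda\E\Phi_F(\tau_k)=u_k-s\le\rho u_k$ and $\lambda s\,\E[S]=s\rho\le\rho u_k$. Hence
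\begin{equation}\label{eq:slack}
\lambda\,\E\big[\Phi_F(\tau_k)+s\,\Phi_F(0)\big]\le2\rho u_k .
\end{equation}

First let $\alpha\le1.02$. In each inequality of Lemma~\ref{lem:first}, choose for each type the $b$ that minimizes the right side. Then average over types and seeds, multiply by $\lambda$, and subtract from $z_k$. By \eqref{eq:Gamma}, inequality \eqref{eq:first1} becomes (C2). In \eqref{eq:first2}, bound $\E F(A)$ by Lemma~\ref{lem:noise}, and use $\Phi_F(A)\le\Phi_F(\tau_k)$ and \eqref{eq:slack}. This gives (C3) with $\eta=2(7\eps L+4\eps\Lambda)\le22\eps\Lambda$.

Lemma~\ref{lem:ref} supplies the remaining conditions. So Lemma~\ref{lem:key} applies with
\[
\theta=\beta^3,\qquad\gamma=\beta,\qquad\kappa\le\beta+2\eps L,\qquad\xi=32\eps,\qquad\eta=22\eps\Lambda .
\]
It gives $\E[T]\le(1+O(\eps\rho\Lambda))B$. We conclude by Lemma~\ref{lem:opt} and $\eps\le3.1(\alpha-1)$.

Now let $\alpha>1.02$. The policy ignores the types, so we may redefine each job's true distribution to be the point mass at its size $S$. This leaves \cg{} unchanged and can only decrease $\opt$. Take $H=F$, so that $\theta=1$. With $z=z_k$, we have $\tau_k=A\in[1/(2z),1/z]$, and
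\begin{align*}
m_k&=\tfrac12\E\min\{A,S\}^2,&m_F(z)&=\tfrac12\E\min\{1/z,S\}^2,\\
n_k&=\E[S\one_{S>A}],&n_F(z)&=\E(S-1/z)^+ .
\end{align*}
Thus $m_k\le m_F(z)$, and
\[
n_k-n_F(z)\le\pr\big(S>1/(2z)\big)/z\le8z\,m_F(z)\le8C_F(z).
\]
So (C1) holds with $\xi=8$. Next, $z\int_0^AF\le\min\{1,zS\}=D_F(z,0)$, which gives $zu_k\ge\Gamma_1(z)\ge\Gamma_2(z)$. This is (C2). Together with Lemma~\ref{lem:noise} and \eqref{eq:slack}, it also gives (C3) with $\kappa=1$ and $\eta=4\Lambda$. Lemmas~\ref{lem:key} and~\ref{lem:opt} yield $\E[T]\le(1+O(\rho\Lambda))\opt$. This suffices because $\min\{\alpha-1,1\}>0.02$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
The hypotheses imply $Q\ge1$, $\alpha\le1.02$, and $8\eps Q<1$. Let $H(x)>0$, and put $y=\lfloor x\rfloor_\alpha/\alpha$. Then $G(y)>0$ and $\lfloor x/2\rfloor_\alpha/\alpha\ge y/4$, so $H(x/2)\le QH(x)$. If also $x\le\sigma$, then \eqref{eq:sigma} gives
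\[
\frac{zx}2H(x)\le z\int_{x/2}^xH\le H(x/2)\le QH(x).
\]
So every finite $x\le\sigma$ has $zx\le2Q$ or $H(x)=0$.

It follows that Claim~\ref{cl:decay}, and hence Lemma~\ref{lem:first}, hold with $Q$ in place of $L$. Moreover, $zA\ge1/(4\eps)>2Q$, so the term $\one_{A<\sigma}F(A)$ vanishes. The proof of Theorem~\ref{thm:upper} now goes through without Lemma~\ref{lem:noise}, with $\kappa\le\beta+2\eps Q$ and $\eta=14\eps Q$.
\end{proof}

\subsection{Proof of the Key Lemma}\label{sub:key}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Write
\[
v_k=1/u_k,\qquad M_k=m_H(z_k),\qquad C_k=C_H(z_k),\qquad d_k=z_{k-1}-z_k=(\gamma-1)z_k .
\]
Both $v_k$ and $M_k$ are nondecreasing in $k$, and $1\le v_k\le1/s$. The function $m_H$ is nonincreasing, and its integral is at most $\theta\E[S]$. So $\sum_kz_kM_k<\infty$, which justifies all rearrangements below. Define
\[
\Sigma_1=\sum_kM_kd_kv_k,\qquad\Sigma_2=\sum_kC_k(v_k-v_{k-1}).
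\]

\begin{claim}\label{cl:scale}
If $c\ge1$ and $h\ge0$ is nonincreasing, then
\[
\int_0^\infty m_H(z/\gamma)\,h(z/c)\,dz\le\theta\gamma c\int_0^\infty m_F(z)\,h(z)\,dz .
\]
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:scale}]
It suffices to treat $h=\one_{(0,x)}$ with $x\le\infty$. By \eqref{eq:C}, the left side is then $\gamma C_H(cx/\gamma)\le\theta\gamma C_F(cx)$. This is at most $\theta\gamma c\,C_F(x)$, since $C_F$ is concave and vanishes at $0$.
\end{proof}

\begin{claim}\label{cl:sums}
$\Sigma_1\le8\theta\gamma^2B$, and $\Sigma_2\le\sum_kM_kd_k(v_{k-1}-1)\le\rho\Sigma_1$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:sums}]
By (C2) and \eqref{eq:Gamma}, $z_ku_k\ge(z_k/2)\,u_F(z_k/4)$. So for $z\in[z_k,z_{k-1}]$ we have $v_k\le2/u_F(z/(4\gamma))$ and $M_k\le m_H(z/\gamma)$. Claim~\ref{cl:scale} with $c=4\gamma$ and $h=1/u_F$ gives the bound on $\Sigma_1$.

Next, $C_k=\sum_{j>k}(C_{j-1}-C_j)$, and $C_{j-1}-C_j=\int_{z_j}^{z_{j-1}}m_H\le M_jd_j$. Exchanging the order of summation in $\Sigma_2$, and using $v_k\to1$ as $k\to-\infty$, gives the first bound on $\Sigma_2$. The second follows from $v_{k-1}-1\le\rho v_{k-1}\le\rho v_k$.
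\end{proof}

Let $w_k=M_kv_kv_{k-1}$. This sequence is nondecreasing, and tends to $0$ as $k\to-\infty$. Lemma~\ref{lem:soap}, (C1), and summation by parts give
\begin{equation}\label{eq:start}
\E[T]-\E[S]\le\sum_k\lambda\mu_k(w_{k+1}-w_k)+\sum_kn_H(z_k)(v_k-v_{k-1})+\xi\Sigma_2 .
\end{equation}
By (C3), $\lambda\mu_k\le(1+\eta\rho)z_ku_k-\Gamma_\kappa(z_k)$. We evaluate the two sums that result from this substitution. First,
\begin{align}
\sum_kz_ku_k(w_{k+1}-w_k)&=\sum_kM_k(z_{k-1}v_k-z_kv_{k-1})\notag\\
&=\Sigma_1+\sum_kz_kM_k(v_k-v_{k-1}).\label{eq:sumA}
\end{align}
This is at most $\Sigma_1+\Sigma_2\le2\Sigma_1$, because $z_kM_k\le C_k$. Second, let $\bar u_k$ be the average of $u_F(z/\kappa)$ over $z\in[z_k,z_{k-1}]$. By \eqref{eq:Gamma},
\begin{equation}\label{eq:sumB}
\sum_k\Gamma_\kappa(z_k)(w_{k+1}-w_k)=\sum_kw_k\big(\Gamma_\kappa(z_{k-1})-\Gamma_\kappa(z_k)\big)=\sum_kM_kd_k\,\bar u_kv_kv_{k-1}.
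\end{equation}

Since $z_kM_k+n_H(z_k)=C_k$, the last sum in \eqref{eq:sumA} and the second sum in \eqref{eq:start} add up to $\Sigma_2$. Therefore, using Claim~\ref{cl:sums} in the second step,
\begin{align*}
\E[T]-\E[S]&\le\Sigma_1+\Sigma_2-\sum_kM_kd_k\,\bar u_kv_kv_{k-1}+2\eta\rho\Sigma_1+\xi\Sigma_2\\
&\le\sum_kM_kd_k\big(v_k+v_{k-1}-\bar u_kv_kv_{k-1}-1\big)+(2\eta+\xi)\rho\Sigma_1 .
\end{align*}

The next inequality removes the policy's own spare capacity from the main term, so that we never need $u_k$ to be close to its optimal value. As $v_k\ge v_{k-1}$,
\[
v_k+v_{k-1}-\bar u_kv_kv_{k-1}\le(v_k-v_{k-1})+\big(2v_{k-1}-\bar u_kv_{k-1}^2\big)\le(v_k-v_{k-1})+\frac1{\bar u_k}.
\]
The differences $v_k-v_{k-1}$ contribute
\[
(\gamma-1)\sum_kz_kM_k(v_k-v_{k-1})\le(\gamma-1)\Sigma_2\le(\gamma-1)\rho\Sigma_1 .
\]
For the rest, Jensen's inequality and Claim~\ref{cl:scale} with $c=\kappa$ and $h=1/u_F-1$ give
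\[
\sum_kM_kd_k\Big(\frac1{\bar u_k}-1\Big)\le\int_0^\infty m_H(z/\gamma)\Big(\frac1{u_F(z/\kappa)}-1\Big)dz\le\theta\gamma\kappa\,\big(B-\E[S]\big).
\]
Altogether,
\[
\E[T]\le B+(\theta\gamma\kappa-1)\big(B-\E[S]\big)+(2\eta+\xi+\gamma-1)\rho\Sigma_1 .
\]
Finally, $B-\E[S]=\int m_F(1-u_F)/u_F\le\rho B$, and $\Sigma_1\le8\theta\gamma^2B$ by Claim~\ref{cl:sums}.
\end{proof}

\section{Conclusion}

We determined the cost of mispredicted job size distributions in the M/G/1 queue, up to a universal constant in the excess ratio, at every error level and every load. This answers the question of \cite{SGM} in the error model of \cite{MNPZ}. For small errors, near-optimal scheduling can be guaranteed exactly when $\alpha-1$ is small compared with $1/\log\frac1{1-\rho}$. We did not try to optimize the constants. Several questions remain:
\begin{itemize}
\item A level policy with no information about the load can get within a factor $O(\ln^2(e+L))$ of the optimal excess ratio. Is some such loss necessary?
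\item Capped Gittins needs an upper bound on $\alpha$. What can a level policy guarantee when this bound is violated?
\item Lemma~\ref{lem:key} reduces scheduling to optimal stopping, and does not depend on the error model. Does it extend to several servers, or to jobs that evolve as general Markov processes?
\end{itemize}

\end{document}
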